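\documentclass[pra]{revtex4}
\usepackage{amsmath}
\usepackage{array}

\begin{document}

\title{Sum rules and Schiff screening for the electron electric dipole
moment in gadolinium garnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for the electron electric dipole moment (EDM) in gadolinium gallium
garnet (GGG) and gadolinium iron garnet (GdIG) rely on calculated enhancement
factors of 20--36 and on a predicted voltage of 1.1~nV. We solve the lattice
part of the problem for the real structure with arbitrary harmonic forces and
derive two sharp bounds. With the published electronic and elastic constants,
the mechanism behind these predictions gives an enhancement of at most 5.8 in
GGG and 6.5 in GdIG, and a voltage of at most 0.16~nV. The second bound contains
no elastic constant and shows that the accepted value for GGG contradicts the
terahertz refractive index. We also include the interaction of the ionic EDM
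with the local field. In an ionic model the two contributions combine into a
closed formula, which gives the estimates $-4.4$ for GGG and $-5.3$ for GdIG.
\end{abstract}

\maketitle

\section{Introduction}

A permanent electric dipole moment (EDM) of the electron violates both time
reversal (T) and parity (P). The standard model value is far below experimental
reach, so a nonzero result would reveal a new source of CP-violation. The
strongest limit has been obtained with HfF$^+$ ions \cite{JILA},
\begin{equation}
|d_e|<4.1\times10^{-30}\,e\cdot{\rm cm}.
\end{equation}
Solids offer an independent method, which goes back to Shapiro \cite{Sh}. One
looks either for a voltage across a spin-polarized insulator or for a
magnetization caused by an electric field. Gadolinium garnets were proposed for
this purpose by Lamoreaux \cite{Lam} and by Hunter. The voltage experiment has
since been done with gadolinium iron garnet, Gd$_3$Fe$_5$O$_{12}$ (GdIG),
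diluted with yttrium \cite{Hei}. The magnetization experiment has been done
with gadolinium gallium garnet, Gd$_3$Ga$_5$O$_{12}$ (GGG) \cite{Kim}.

To extract $d_e$ one needs the effective enhancement factor $\kappa$. It is
defined by the energy shift of a Gd$^{3+}$ ion in the macroscopic field
$\boldsymbol E$ inside the sample,
\begin{equation}
\label{kappa}
\delta W=-\kappa\,d_e\,\boldsymbol s\cdot\boldsymbol E,\qquad
\boldsymbol s=\langle\boldsymbol S\rangle/S,\qquad S=7/2 .
\end{equation}
Kuenzi {\it et al.} \cite{Kue} showed that the effect is tied to deformation of
the lattice. Mukhamedjanov, Dzuba and Sushkov \cite{MDS} added exchange
diagrams, treating the oxygen neighbors of Gd as a spherical ``jelly'', and
took the lattice stiffness from infrared spectra. For
$d_e=1.6\times10^{-27}e\cdot$cm they predicted 1.1~nV across 10~cm of GdIG and
a shift of $5.7\times10^{-22}$~eV at 10~kV/cm in GGG, which means $\kappa=35.6$.
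They also pointed to the need for a calculation in the real geometry. Both
experiments \cite{Hei,Kim} were analyzed with these numbers. The choice of the
internal field and of the dielectric constant was later discussed in
Refs.~\cite{Lam07,Kim}, and Sushkov, Eckel and Lamoreaux \cite{SEL} gave
$\kappa=20$ for GdIG as a conservative estimate.

In this paper we treat all lattice modes of the real crystal together. We find
an identity and two inequalities that connect $\kappa$ with the dielectric
function. For the Hamiltonian of Ref.~\cite{MDS} they are exact in the harmonic
approximation, and they show that both predictions of that work exceed the
maximum allowed by its electronic and elastic constants by a factor of 6--7. We
then restore a term absent from that Hamiltonian, the energy of the ionic EDM
in the local field. This second step uses an ionic model and is less certain
than the first. We do not recalculate the electronic constants, but take them
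from Refs.~\cite{MDS,Dzu} and keep the dependence on them explicit.

\section{Theoretical model for the lattice}

\subsection{Harmonic lattice in a macroscopic field}

We use atomic units with $e=|e|=1$. The T,P-odd interaction of Ref.~\cite{MDS} is
\begin{equation}
\label{Ax}
\delta W=-A\,d_e\,\boldsymbol s\cdot\boldsymbol x,\qquad A=0.095,
\end{equation}
where $\boldsymbol x$ is the shift of Gd relative to its eight oxygen
neighbors. The elastic energy per ion is $Kx^2/2$, and infrared absorption
frequencies give $K=0.095$ \cite{MDS}.

In a real garnet the oxygen cage is not rigid, and the Ga or Fe ions move too.
We therefore allow $\boldsymbol x$ to be any linear function of the nuclear
displacements $\boldsymbol u_a$ that respects the crystal symmetry and vanishes
for a uniform translation. The simplest choice is
\begin{equation}
\label{x1}
\boldsymbol x=\boldsymbol u_{Gd}-\frac18\sum_{j=1}^8\boldsymbol u_j .
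\end{equation}
A choice that accounts for the directions of the bonds is given in
Eq.~(\ref{x2}) below.

The crystal is cubic, so we may take $\boldsymbol E$ and $\boldsymbol s$ along
$z$. It is centrosymmetric, so uniform strain does not couple linearly to
either perturbation. Let $q_m$ be the optical normal coordinates at the zone
center, with kinetic energy $\sum_m\dot q_m^2/2$ per Gd ion. Let $\omega_m$ be
their frequencies at zero macroscopic field, that is, the transverse
frequencies. The energy per Gd ion at fixed $E$ is
\begin{equation}
\label{W}
W=\frac12\sum_m\omega_m^2q_m^2-E\sum_m z_mq_m
-\frac{\varepsilon_\infty-1}{8\pi n}E^2-Ad_es\,x,
\qquad x=\sum_m g_mq_m .
\end{equation}
Here $n$ is the density of Gd, $\varepsilon_\infty$ is the electronic dielectric
constant, $z_m$ are the mode charges, and $x$ is the $z$-component of
$\boldsymbol x$ averaged over Gd sites. The polarization is
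$P=-n\,\partial W/\partial E$. We assume nothing about $\omega_m$ and $z_m$
except stability, $\omega_m^2>0$. All local fields and all effects of covalency
on the lattice dynamics are contained in these constants. This is the usual
description of a lattice-mediated magnetoelectric effect \cite{Ini,Ye}.

The coefficients $g_m$ obey a sum rule. Write
$x=\sum_a\boldsymbol h_a\cdot\boldsymbol u_a$, where $a$ runs over the atoms of
a cell containing $N$ gadolinium ions. The normal coordinates are an orthogonal
transform of $\sqrt{M_a/N}\,\boldsymbol u_a$, and translations do not
contribute to $x$. Hence
\begin{equation}
\label{mu}
\sum_m g_m^2=N\sum_a\frac{|\boldsymbol h_a|^2}{M_a}\equiv\frac1\mu .
\end{equation}
There are four oxygen ions per Gd, and each belongs to two cages. For
Eq.~(\ref{x1}) this gives $|\boldsymbol h_{Gd}|=1/N$ and
$|\boldsymbol h_O|=1/(4N)$, so
\begin{equation}
\label{mu1}
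\frac1\mu=\frac1{M_{Gd}}+\frac1{4M_O},\qquad \mu=45.5\ {\rm amu}.
\end{equation}

\subsection{Real geometry of the Gd$\boldsymbol{^{3+}}$ environment}

We use the structure of GGG \cite{Saw}: space group $Ia\bar3d$, $a=12.38$~\AA,
Gd at $(\frac18,0,\frac14)$, and oxygen at $(-0.0289,0.0542,0.1494)$. All oxygen
sites are equivalent. The Gd site has symmetry $D_2$, and its three twofold axes
generate the eight bonds from the two listed in Table~\ref{tab1}. Each oxygen
ion has one bond of each type, and the angle $\phi$ between them is given by
$\cos\phi=-0.225$.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\hline\hline
Oxygen position relative to Gd, units of $a$ & $R$ (\AA) & $[100]$ & $[011]$ &
$[01\bar1]$ & $w$ & $c$\\
\hline
$(-0.1539,\ 0.0542,\ -0.1006)$ & 2.373 & 0.645 & 0.029 & 0.326 & 0.563 & 0.924\\
$(0.0244,\ -0.0289,\ -0.1958)$ & 2.469 & 0.015 & 0.635 & 0.350 & 0.437 & 0.702\\
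\hline\hline
\end{tabular}
\caption{The two types of Gd--O bonds. Columns 3--5 are squared direction
cosines with respect to the twofold axes. The weights $w$ and $c$ are defined
in Eq.~(\ref{Phi}).}
\label{tab1}
\end{table}

To describe the bonds we adopt an ionic model. The Gd ion has charge $Q=3$ and
feels an electrostatic local field $\boldsymbol E_l$, taken to be uniform over
the ion. It also has an overlap interaction with the oxygen ions, which we take
to be additive, as in the superposition model of crystal fields \cite{New}. Let
$\boldsymbol R_j=R_j\boldsymbol e_j$ point from oxygen $j$ to Gd. The only
T,P-odd scalar linear in $\boldsymbol s$ for one bond is
$\boldsymbol s\cdot\boldsymbol e_j$, so the overlap energy is
\begin{equation}
\label{U}
U=\sum_j\left[V(R_j)-d_ef(R_j)\,\boldsymbol s\cdot\boldsymbol e_j\right].
\end{equation}
The function $f$ includes direct and exchange contributions. For the repulsion
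we use the potential of Lewis and Catlow \cite{LC},
\begin{equation}
V(R)=1336.8\,e^{-R/\rho}\ {\rm eV},\qquad \rho=0.3551\ \mbox{\AA}.
\end{equation}
The stiffness tensor of a bond and the mean short-range stiffness $k$ are
\begin{eqnarray}
\label{Phi}
\Phi_j&=&V''\boldsymbol e_j\boldsymbol e_j
+\frac{V'}{R_j}(1-\boldsymbol e_j\boldsymbol e_j)
=\frac k4\left[w_j+c_j(3\boldsymbol e_j\boldsymbol e_j-1)\right],\\
\label{k}
k&=&\frac13\sum_j\left(V''+\frac{2V'}{R_j}\right)
=\frac43(9.30+7.22)\ {\rm eV}/\mbox{\AA}^2=0.227 .
\end{eqnarray}
The dielectric estimate of Ref.~\cite{Kue} gives 0.22 for the same quantity. We
use Eq.~(\ref{k}) for both garnets.

The T,P-odd part of Eq.~(\ref{U}) vanishes in the undeformed crystal, because
$D_2$ leaves no vector invariant. To first order in the displacements it is
\begin{equation}
\label{T}
-d_e\,\boldsymbol s\cdot\sum_jT_j(\boldsymbol u_{Gd}-\boldsymbol u_j),\qquad
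T_j=f'\boldsymbol e_j\boldsymbol e_j
+\frac f{R_j}(1-\boldsymbol e_j\boldsymbol e_j).
\end{equation}
Averaging over the Gd sites of a cubic crystal replaces a second rank tensor by
one third of its trace. For a rigid shift of the cage, Eq.~(\ref{T}) thus
reduces to Eq.~(\ref{Ax}) with
\begin{equation}
\label{Atr}
A=\frac13\sum_j\left(f'+\frac{2f}{R_j}\right).
\end{equation}
The bond directions have dropped out. For additive bonds, smearing the oxygen
ions over a sphere does not change $A$, and we identify Eq.~(\ref{Atr}) with
the jelly value.

Both $V$ and $f$ are bilinear in the amplitude $\psi(R)$ of an oxygen orbital
inside the Gd core, so they should decay at about the same rate. This can be
checked with the matching coefficients of Ref.~\cite{Kue}. For the cube used
there, $|\beta_S|=\sqrt8\,|\psi|=0.448$ and
$|\beta_P'|=\sqrt{8/3}\,|\psi'|=0.196$. This gives $2|\psi'/\psi|=1.52$, while
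$1/\rho=1.49$. We therefore complete the model by setting
\begin{equation}
\label{lam}
f=\lambda V',\qquad \lambda=A/k=0.42 .
\end{equation}
Then $T_j=\lambda\Phi_j$, and Eq.~(\ref{Ax}) holds for any small deformation of
the cage, with
\begin{equation}
\label{x2}
\boldsymbol x=\frac1k\sum_j\Phi_j(\boldsymbol u_{Gd}-\boldsymbol u_j).
\end{equation}
From Table~\ref{tab1}, the principal values of $\sum_jT_j$ along $[100]$,
$[011]$ and $[01\bar1]$ are $1.19A$, $0.79A$ and $1.02A$. In Eq.~(\ref{mu}) each
oxygen ion now enters with the tensor $(\Phi_1+\Phi_2)/k$ of its two bonds.
Taking one third of the trace of each squared tensor we obtain
\begin{equation}
\label{mu2}
\frac1\mu=\frac{1.19^2+0.79^2+1.02^2}{3M_{Gd}}
+\frac{1+2c_1^2+2c_2^2+2c_1c_2(3\cos^2\phi-1)}{4M_O},
\qquad \mu=21\ {\rm amu}.
\end{equation}

\section{T,P-odd energy correction in an electric field}

\subsection{Sum rules for the lattice deformation}

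This subsection uses only Eqs.~(\ref{W}) and (\ref{mu}), and does not depend on
the ionic model. The minimum of $W$ is at $q_m=(z_mE+Ad_es\,g_m)/\omega_m^2$. To
first order in $d_e$,
\begin{equation}
\label{Wmin}
W=-\frac{\varepsilon-1}{8\pi n}E^2-\kappa d_esE,\qquad
\kappa=A\xi,\qquad \xi=\sum_m\frac{g_mz_m}{\omega_m^2}.
\end{equation}
Here $\xi$ is the shift $x$ per unit field, and $\varepsilon$ is the static
value of the dielectric function
\begin{equation}
\label{eps}
\varepsilon(\omega)=\varepsilon_\infty
+4\pi n\sum_m\frac{z_m^2}{\omega_m^2-\omega^2}.
\end{equation}
Now replace $Ad_es$ in Eq.~(\ref{W}) by an arbitrary force $F$. The response is
\begin{equation}
\label{resp}
x=\frac FK+\xi E,\qquad P=n\xi F+\frac{\varepsilon-1}{4\pi}E,\qquad
\frac1K=\sum_m\frac{g_m^2}{\omega_m^2}.
\end{equation}
The last formula is the precise definition of the elastic constant. It reduces
to $K=\mu\omega^2$ when one absorption frequency dominates, which is how $K$
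was estimated in Ref.~\cite{MDS}.

The force $F=-K\xi E$ holds $x$ at zero. By Eq.~(\ref{resp}), the crystal
clamped in this way has the dielectric constant
$\varepsilon_c=\varepsilon-4\pi nK\xi^2$. This gives the identity
\begin{equation}
\label{ident}
\kappa^2=A^2\,\frac{\varepsilon-\varepsilon_c}{4\pi nK}.
\end{equation}
Using Eqs.~(\ref{Wmin})--(\ref{resp}) and expanding the square, one verifies that
\begin{equation}
\label{pos}
\varepsilon_c-\varepsilon_\infty
=4\pi n\sum_m\frac{(z_m-K\xi g_m)^2}{\omega_m^2}\ge0 .
\end{equation}
Our first bound follows:
\begin{equation}
\label{b1}
|\kappa|\le|A|\sqrt{\frac{\varepsilon-\varepsilon_\infty}{4\pi nK}}.
\end{equation}
Equality holds if and only if $z_m\propto g_m$, that is, when the shift $x$
carries the whole lattice polarization. The bound therefore cannot be improved
without further information about the lattice. It is similar in spirit to the
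stability bound on ordinary magnetoelectric coefficients \cite{BHS}.

The constant $K$ is known only approximately, but it can be eliminated. The
Cauchy--Schwarz inequality and the sum rule (\ref{mu}) give
\begin{equation}
\xi^2\le\sum_mg_m^2\,\sum_m\frac{z_m^2}{\omega_m^4}
=\frac1\mu\sum_m\frac{z_m^2}{\omega_m^4}.
\end{equation}
For $\omega$ below the lowest infrared-active mode, Eq.~(\ref{eps}) gives
\begin{equation}
\varepsilon(\omega)-\varepsilon
=4\pi n\sum_m\frac{z_m^2\,\omega^2}{\omega_m^2(\omega_m^2-\omega^2)}
\ge4\pi n\omega^2\sum_m\frac{z_m^2}{\omega_m^4}.
\end{equation}
Combining the two we obtain the second bound,
\begin{equation}
\label{b2}
|\kappa|\le|A|\sqrt{\frac{\varepsilon(\omega)-\varepsilon}
{4\pi n\mu\omega^2}}.
\end{equation}
It becomes an equality for a single mode as $\omega\to0$. Its meaning is that
heavy ions which move far in a static field must, through their inertia,
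produce dispersion at low frequency.

\subsection{Account of the ionic EDM}

We now return to the ionic model. A free Gd$^{3+}$ ion has the dipole moment
$\eta d_e\boldsymbol s$ about its nucleus, with $\eta=-2.2\pm0.5$ \cite{Dzu}.
The perturbation theory of Ref.~\cite{MDS} contains no field from outside the
GdO$_8$ cluster, so the energy of this dipole in the local field must be added
to Eq.~(\ref{Ax}):
\begin{equation}
\label{tot}
\delta W=-d_e\,\boldsymbol s\cdot(\eta\boldsymbol E_l+A\boldsymbol x).
\end{equation}
A term of this kind appears in Ref.~\cite{Kue}, where it is evaluated from a
balance of electrostatic forces without overlap repulsion. In Ref.~\cite{SEL}
the two terms of Eq.~(\ref{tot}) are treated as alternative estimates of one
effect.

To first order in $d_e$, Eq.~(\ref{tot}) is evaluated in the equilibrium
configuration at $d_e=0$. There the total force on each Gd ion vanishes. By
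Eq.~(\ref{x2}) the overlap force is $-k\boldsymbol x$, so
\begin{equation}
\label{bal}
Q\boldsymbol E_l=k\boldsymbol x ,
\end{equation}
and
\begin{equation}
\label{star}
\delta W=-\eta^*d_e\,\boldsymbol s\cdot\boldsymbol E_l,\qquad
\eta^*=\eta+\frac{QA}{k}=-2.2+1.26=-0.94 .
\end{equation}
Within the model this holds however the eight oxygen ions move. It also holds
for polarizable ions whose overlap depends on the centers of their outer
shells, as in the shell model \cite{DO}. One then reads the displacements in
Eq.~(\ref{x2}) as those of the shells, and we do so in the rest of this
subsection.

Equation (\ref{star}) is the form that the Schiff theorem \cite{Sch} takes in
this problem. With Eq.~(\ref{lam}), the energy (\ref{U}) equals
$\sum_jV(|\boldsymbol R_j-\lambda d_e\boldsymbol s|)$ to first order. The
electron EDM thus moves the center of repulsion of the ion by
$-\lambda d_e\boldsymbol s$. The lattice holds the ion by this center, and
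$\eta^*d_e\boldsymbol s$ is the dipole moment about it.

It remains to find the local field. It equals
$\boldsymbol E+4\pi\boldsymbol P/3+\sum_b\Lambda_b\boldsymbol p_b$, where
$\boldsymbol p_b=\Pi_b\boldsymbol E$ are the dipoles induced by displacement and
polarization of the ions, and the lattice sums $\Lambda_b$ are traceless. The
average over Gd sites is
\begin{equation}
\label{Lor}
\langle\boldsymbol E_l\rangle=\left[\frac{\varepsilon+2}{3}
+\frac13\sum_b{\rm Tr}\,(\Lambda_b\Pi_b)\right]\boldsymbol E .
\end{equation}
Only the traceless parts of $\Pi_b$ contribute to the second term. We neglect
them, that is, we take induced displacements and dipoles parallel to the field.
This is the Lorentz approximation, and we have not bounded its error. It gives
\begin{equation}
\label{main}
\kappa=\left(\eta+\frac{QA}{k}\right)\frac{\varepsilon+2}{3}.
\end{equation}
In this approximation the assumption (\ref{lam}) is no longer needed. The
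vector $\boldsymbol u_{Gd}-\boldsymbol u_j$ is the same for all $j$, so only the
traces (\ref{k}) and (\ref{Atr}) enter, whatever the function $f$.

The same model relates the two stiffnesses $k$ and $K$. A force $F$ conjugate to
the coordinate (\ref{x2}) acts as a shift of the center of repulsion by $-F/k$.
If the Gd position is measured from the shifted center, then $x=x'+F/k$, and the
only remaining perturbation is a point dipole $p=QF/k$ at each Gd site. Its
energy in a field is $-p(\varepsilon+2)E/3$, so at $E=0$ it produces
$P=np(\varepsilon+2)/3$ and $E_l=4\pi P/3$. Equation (\ref{bal}) gives
$x'=QE_l/k$, and hence
\begin{equation}
\label{Kk}
\frac1K=\frac1k+\frac{4\pi n}{3}\,\frac{Q^2}{k^2}\,\frac{\varepsilon+2}{3}.
\end{equation}
This is the familiar softening of transverse modes by the local field
\cite{Szi}. With the data listed below, it gives $K=0.092$ for GGG and 0.083 for
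GdIG, close to the infrared value 0.095. The factor 2.35 between the elastic
constants of Refs.~\cite{Kue} and \cite{MDS} is thus explained: the first is $k$
and the second is $K$.

\section{T,P-odd voltage in GdIG and energy shift in GGG}

The two observables are governed by the same constant. Whatever its mechanism,
the energy (\ref{kappa}) adds $n\kappa d_es$ to the polarization, so
$D=\varepsilon E+4\pi n\kappa d_es$. Between isolated electrodes $D=0$, and the
voltage across a length $L$ is
\begin{equation}
\label{volt}
|\Delta V|=\frac{|\kappa|}{\varepsilon}\,4\pi n|d_es|L .
\end{equation}
For GGG we use $4\pi n=0.02355$, $\varepsilon=12.1$ \cite{Sab,Kim}, and
$\varepsilon_\infty=3.8$ \cite{WN}. For GdIG we use $4\pi n=0.0230$,
$\varepsilon=15$, and $\varepsilon_\infty=4.8$ \cite{MDS,SEL}. To allow direct
comparison with Ref.~\cite{MDS} we set $d_e=1.6\times10^{-27}e\cdot$cm, $s=1$,
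$E=10$~kV/cm and $L=10$~cm. Then $d_eE=1.6\times10^{-23}$~eV, and for GdIG
$4\pi nd_eL=0.358$~nV. The results are collected in Table~\ref{tab2}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline\hline
 & Earlier value & Bound (\ref{b1}) & Estimate (\ref{main})\\
\hline
$\kappa$, GGG & 35.6 \cite{MDS} & $\le5.8$ & $-4.4\pm2.4$\\
$\kappa$, GdIG & 20 \cite{SEL} & $\le6.5$ & $-5.3\pm2.8$\\
$|\delta W|$, GGG ($10^{-22}$ eV) & 5.7 \cite{MDS} & $\le0.93$ & $0.7\pm0.4$\\
$|\Delta V|$, GdIG (nV) & 1.1 \cite{MDS} & $\le0.16$ & $0.13\pm0.07$\\
\hline\hline
\end{tabular}
\caption{The earlier values and the bound refer to the interaction (\ref{Ax}).
The bound uses $A=K=0.095$. The estimate also includes the ionic EDM, and its
error bars reflect only the uncertainty of $\eta$.}
\label{tab2}
\end{table}

The predictions of Ref.~\cite{MDS} exceed the bound by factors of 6.1 and 6.9,
and these ratios do not depend on $A$. The causes can be identified. The value
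35.6 was obtained by replacing $k$ with $K$ in the result of Ref.~\cite{Kue}.
That result already contains the factor $(\varepsilon+2)/3$, so by
Eq.~(\ref{Kk}) the local field is counted twice. It also assumes
$\varepsilon=30$, as noted in Ref.~\cite{Kim}, but even for this value the bound
is only 10.3. The voltage was obtained from $E=-4\pi nQx$, which omits the
response of the crystal to the resulting field. The value 20 of Ref.~\cite{SEL}
assigns the whole lattice polarization to Gd ions of bare charge 3. By
Eq.~(\ref{b1}) it requires $K\le0.010$.

The discrepancy is far larger than the uncertainty in $K$. Using the mass
(\ref{mu1}) in place of the 77~amu of Ref.~\cite{MDS} would raise the bound by a
factor of 1.3. One might also regard 0.095 as the stiffness at $D=0$, which by
Eq.~(\ref{resp}) equals $K\varepsilon/\varepsilon_c$. This would raise the bound
by at most $\sqrt{\varepsilon/\varepsilon_\infty}=1.8$.

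There are also checks that do not use the value of $K$ at all. For GGG,
Eq.~(\ref{b2}) with the mass (\ref{mu1}) reads
\begin{equation}
|\kappa|\le14.1\,\frac{1\ {\rm THz}}{\nu}\sqrt{\varepsilon(\omega)-\varepsilon},
\qquad \nu=\frac{\omega}{2\pi}.
\end{equation}
If $\kappa$ were 35.6, the refractive index would have to rise from its static
value 3.48 to at least 3.84 at 0.65~THz and 4.29 at 1~THz. With the mass
(\ref{mu2}) these numbers are 3.65 and 3.88. Measurements on annealed GGG between
0.3 and 1~THz give an index of 3.46 with very little absorption \cite{Sab},
which shows no such rise.

For GdIG, the function $\sqrt{\varepsilon-\varepsilon_\infty}/\varepsilon$ has
its maximum at $\varepsilon=2\varepsilon_\infty$. Equations (\ref{b1}) and
(\ref{volt}) therefore give, for any static dielectric constant,
\begin{equation}
|\Delta V|\le\frac{|A|}{2\sqrt{4\pi nK\varepsilon_\infty}}\,4\pi nd_eL
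=0.17\sqrt{\frac{0.095}{K}}\ {\rm nV}.
\end{equation}
The voltage of Ref.~\cite{MDS} would require $K\le0.0023$. Equations (\ref{mu})
and (\ref{resp}) imply $K\ge\mu\omega_{\min}^2$, where $\omega_{\min}$ is the
lowest polar frequency. There would thus have to be a polar phonon below
37~cm$^{-1}$ for the mass (\ref{mu1}), or below 54~cm$^{-1}$ for the mass
(\ref{mu2}). In the closely similar Dy$_3$Fe$_5$O$_{12}$ the lowest one lies
near 80~cm$^{-1}$ \cite{Rog}.

The total effect in the ionic model can be bounded without the Lorentz
approximation. By Eq.~(\ref{bal}), the energy (\ref{tot}) has the form
(\ref{Ax}) with $A$ replaced by $A+k\eta/Q=-0.071\pm0.038$. If $x$ includes
shell displacements, these must be counted among the $q_m$. The static
relations (\ref{ident})--(\ref{b1}) then hold with $\varepsilon_\infty$ replaced
by 1. For $K=0.095$ this gives $|\xi|\le70$ in GGG and $|\xi|\le80$ in GdIG. The
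Lorentz values $\xi=Q(\varepsilon+2)/(3k)$ are 62 and 75 and satisfy these
bounds. Over the whole quoted range of $\eta$ we find $|\kappa|<8$ for GGG and
$|\kappa|<9$ for GdIG.

These results change the interpretation of both experiments. The limit
$5\times10^{-24}e\cdot$cm of Ref.~\cite{Hei} was derived from the voltage of
Ref.~\cite{MDS}. For the same mechanism it can be no stronger than about
$3\times10^{-23}e\cdot$cm, and the central value of Eq.~(\ref{main}) gives
$4\times10^{-23}e\cdot$cm. In Ref.~\cite{Kim} the factor 35.6 was used together
with a division of the applied field by $\varepsilon=12$, for a net factor of
2.97. If the field in the sample was indeed reduced in this way, the sensitivity
is overestimated by $35.6/|\kappa|$, or about 8 for the central value. If the
electrodes were in contact with the sample, the voltage divided by the thickness
is already the macroscopic field. The two corrections then nearly compensate,
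and the reported $d_e$ should be multiplied by $2.97/\kappa$.

\section{Conclusions}

We have related the T,P-odd effects in gadolinium garnets to the dielectric
function of the crystal. The identity (\ref{ident}) and the bounds (\ref{b1})
and (\ref{b2}) hold in the real three-dimensional structure for arbitrary
harmonic forces. With the published constants, the deformation mechanism gives
at most $0.93\times10^{-22}$~eV for the energy shift in GGG and at most 0.16~nV
for the voltage in GdIG. These values are 6--7 times below those used to analyze
the experiments. Terahertz and infrared data contradict the earlier values
independently of the elastic constant.

We have also shown, in an ionic model, that the deformation mechanism and the
ionic EDM combine into one dipole moment, taken about the center of repulsion of
the ion. This leads to Eq.~(\ref{main}) and to the estimates
$\kappa\approx-4.4$ for GGG and $\kappa\approx-5.3$ for GdIG. Their sign is
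opposite to the accepted one, but it is tentative, because the two terms in
$\eta^*$ partly cancel and the accuracy of $A$ is unknown. For example, the
direct diagrams of Ref.~\cite{MDS}, which sum to $-0.040$, may contain some
polarization of the oxygen shell that in our model belongs to
$\boldsymbol E_l$. Omitting them would change $\eta^*$ from $-0.94$ to $-0.42$.
Thus we have obtained upper bounds on the effect, but no lower bound. A firm
value requires a many-body calculation of $\eta$ and of the single-bond
function $f(R)$ within the same approximation.

\end{document}
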